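\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The exact scope of canonicity via DCPO presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
dcpo presentation, cover-stable map, lattice theory, canonical extension, canonicity
\end{keyword}

\begin{abstract}
Gehrke and Vosmaer derived the canonicity of inequalities between operators from the fact that operators respect the covers in a dcpo presentation of the canonical extension. We determine exactly which operations can be added to the operators in this theorem. On any bounded lattice, an order-preserving operation has an extension preserving all its inequalities with operators, including those to and from Boolean algebras, if and only if it is cover-stable. The extension is then forced to be the $\sigma$-extension. When meet is among the operations, we obtain an explicit criterion for each individual algebra, in terms of sequences of its elements. This gives canonicity for all order-preserving operations on lattices without infinite antichains, and a converse to Henkin's theorem. Without meet, we show that neither a test on countable subalgebras nor a countable hierarchy of identities can describe cover-stability.
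\end{abstract}

\maketitle

\section{Introduction}

An operator is a map between lattices that preserves binary joins in each coordinate. Every inequality between terms built from operators passes from an algebra to its canonical extension. This was proved by J\'onsson and Tarski for Boolean algebras \cite{JT}, by Gehrke and J\'onsson for distributive lattices \cite{GJ94}, and by Gehrke and Harding for bounded lattices \cite{GH}. Gehrke and Vosmaer \cite{GV} explained the result in domain-theoretic terms. They presented the canonical extension as a dcpo by generators and covers, proved that operators are cover-stable, and applied the theory of dcpo algebras of Jung, Moshier and Vickers \cite{JMV}.

The question taken up here is how far the class of operators can be enlarged in this theorem. The argument of \cite{GV} works for any cover-stable map. One might hope to go further by another argument, or by extending the operations in another way. Our main result, Theorem~\ref{thm:main}, says that this is impossible: cover-stability is necessary as well as sufficient. There is no hypothesis on the lattice, and no continuity is assumed of the extensions, even for the operators. The inequalities alone force every operation on the lattice to receive its $\sigma$-extension, and force that extension to be Scott-continuous. The theorem uses a Boolean algebra as a second sort. For varieties the second sort can be eliminated, and preservation of order also becomes a conclusion (Corollary~\ref{cor:var}).

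We then ask how to recognise the admissible operations from within the algebra. If meet is one of them, Theorem~\ref{thm:meet} gives a complete answer for a single algebra with no second sort: the canonicity theorem holds exactly when the lattice has the ascending chain condition or all the operations are \emph{eventually additive}. The latter is an explicit condition on sequences. If meet is not one of them, Theorem~\ref{thm:no} shows that cover-stability has no such description.

After a short account of earlier work, we fix notation in Section~\ref{sec:prelim}. The results are proved in Section~\ref{sec:results}, and Section~\ref{sec:disc} discusses what they leave open.

\subsection{Canonicity beyond operators}

Ribeiro \cite{Rib} brought order-preserving maps into the J\'onsson--Tarski theory, and Henkin \cite{Hen} extended the preservation theorem to $p$-additive operations on Boolean algebras. Corollary~\ref{cor:henkin} shows that for varieties of distributive lattices with additional operations, Henkin's condition is necessary as well as sufficient. Gehrke and Harding \cite{GH} proved that finitely generated varieties of monotone lattice expansions are canonical. Gehrke and J\'onsson \cite{GJ04} developed topological methods for arbitrary maps between distributive lattices, including a topological characterisation of the $\sigma$-extension. A different line of work allows dual operators and order-reversing operations but restricts the shape of the inequality; see Conradie and Palmigiano \cite{CP}. These results give sufficient conditions for canonicity. We put no restriction on the shape of the inequality and look for conditions that are also necessary.

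\subsection{Canonicity and meet}

Outside the distributive setting, meet is not an operator. It cannot always be added to the theorem, since Harding \cite{Har} showed that the modular law is not canonical. Gehrke and Vosmaer \cite{GVview} gave a lattice whose canonical extension is not meet-continuous. The pattern of meets in their example, recalled in Remark~\ref{rem:acc}, underlies our definition of eventual additivity.

\section{Preliminaries}\label{sec:prelim}

All lattices are bounded. Filters, ideals and directed sets are non-empty. Operators need not preserve $0$. We treat a map of several variables as a map on a product lattice, and we assume the Axiom of Choice.

\subsection{Canonical extension}

The facts in this subsection can be found in \cite{GH,GV}. We regard a lattice $\A$ as a sublattice of its canonical extension $\A^\sigma$. Meets of filters of $\A$ are called \emph{closed}, and joins of ideals are called \emph{open}. Every element of $\A^\sigma$ is a join of closed elements and a meet of open elements (\emph{density}). For a filter $F$ and an ideal $I$, we have $\bigwedge F\le\bigvee I$ if and only if $F\cap I\neq\emptyset$ (\emph{compactness}).

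A closed element $x$ is determined by the filter $F_x=\{a\in A\mid x\le a\}$. The set $\mathcal F(\A)$ of closed elements is closed under finite joins and arbitrary meets. In particular, the closed elements below a given element form a directed set. Canonical extension commutes with finite products. The canonical extension of the algebra of clopen subsets of a Boolean space $X$ is $\mathcal P(X)$.

For an order-preserving $f\colon\A\to\B$, put $f^\sigma(x)=\bigwedge f[F_x]$ when $x$ is closed, and in general
\[
f^\sigma(v)=\bigvee\{f^\sigma(x)\mid v\ge x\in\mathcal F(\A)\}.
\]
By compactness, for $x$ closed and $I$ an ideal of $\B$,
\begin{equation}\label{eq:comp}
f^\sigma(x)\le\bigvee I\quad\Longleftrightarrow\quad f[F_x]\cap I\ne\emptyset .
\end{equation}

\begin{proposition}[\cite{GH,GV}]\label{prop:known}
\begin{enumerate}
\item For composable order-preserving maps, $(gf)^\sigma$ and $g^\sigma f^\sigma$ agree on closed elements.
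\item The $\sigma$-extension of an operator $\A_1\times\dots\times\A_n\to\B$ is Scott-continuous.
\item The $\sigma$-extensions of join and meet are the join and meet of $\A^\sigma$.
\end{enumerate}
\end{proposition}

\subsection{Covers}

For $x\in\mathcal F(\A)$ and directed $U\subseteq\mathcal F(\A)$, write $x\triangleleft U$ if every ideal that meets each $F_u$, $u\in U$, also meets $F_x$. These are the covers by which $\A^\sigma$ is presented in \cite{GV}. By density and compactness, $x\triangleleft U$ if and only if $x\le\bigvee U$ in $\A^\sigma$.

\begin{definition}
An order-preserving map $f\colon\A\to\B$ is \emph{cover-stable} if $x\triangleleft U$ implies $f^\sigma(x)\triangleleft f^\sigma[U]$.
\end{definition}

By \eqref{eq:comp}, $f$ fails to be cover-stable exactly when it has an \emph{obstruction}: a cover $x\triangleleft U$ and an ideal $I$ of $\B$ that meets every $f[F_u]$ but misses $f[F_x]$. Composites and tuples of cover-stable maps are cover-stable.

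The next proposition is in substance the argument of \cite{GJ94,JMV,GV}. We include it to have it in the form that we need.

\begin{proposition}\label{prop:suff}
An order-preserving map $f$ is cover-stable if and only if $f^\sigma$ is Scott-continuous. Let $s$ be a term in cover-stable maps and $t$ a term in order-preserving maps, possibly between several lattices. If $s\preccurlyeq t$ is valid, then it remains valid for the $\sigma$-extensions.
\end{proposition}

\begin{proof}
Scott continuity clearly implies cover-stability. Conversely, let $f$ be cover-stable and let $W\subseteq A^\sigma$ be directed. The set $U$ of closed elements below members of $W$ is directed and has the same join as $W$. For closed $x\le\bigvee W$ we get $f^\sigma(x)\le\bigvee f^\sigma[U]\le\bigvee f^\sigma[W]$. Hence $f^\sigma(\bigvee W)=\bigvee f^\sigma[W]$.

Let $\bar s,\bar t$ be the terms evaluated with the $\sigma$-extensions. By Proposition~\ref{prop:known}.1, $\bar s\le\bar t$ on closed tuples. As $\bar s$ is Scott-continuous,
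$\bar s(v)=\bigvee\bar s(x)\le\bigvee\bar t(x)\le\bar t(v)$,
where $x$ ranges over the closed tuples below $v$.
\end{proof}

In particular, our definition agrees with the coordinatewise one used in \cite{GV}, and operators are cover-stable.

\section{The operations that can be added to the operators}\label{sec:results}

\subsection{Cover-stability is necessary}

Let $\A$ be a lattice and $\Omega$ a set of order-preserving finitary operations on $\A$.

\begin{definition}
For a lattice $\PP$, let $\langle\A,\PP;\Omega\rangle$ be the two-sorted algebra whose operations are the members of $\Omega$ and all operators with arguments and values in the sorts $\A,\PP$. A \emph{lifting} of this algebra assigns to each operation $g$ an extension $g^*$ to the sorts $\A^\sigma,\PP^\sigma$, in such a way that
\begin{itemize}
\item the joins of $\A$ and $\PP$ are assigned the joins of $\A^\sigma$ and $\PP^\sigma$;
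\item every inequality valid in $\langle\A,\PP;\Omega\rangle$ is valid for the extensions.
\end{itemize}
We write $t^*$ for a term $t$ evaluated with these extensions.
\end{definition}

Each $g^*$ is order-preserving, because $g(a)\preccurlyeq g(a\vee b)$ is valid.

Fix a cardinal $\kappa\ge2^{|A|+\aleph_0}$. Let $X$ be the compact group $(\mathbb Z/3\mathbb Z)^\kappa$ and $\PP_\kappa$ its algebra of clopen sets. Since $X$ is homeomorphic to $2^\kappa$, this is the free Boolean algebra on $\kappa$ generators. \emph{Until Theorem~\ref{thm:main} we fix a lifting of $\langle\A,\PP_\kappa;\Omega\rangle$.} We shall identify it first on some operators of the Boolean sort, then at closed elements, and finally at directed joins.

For closed $K\subseteq X$, let $e_K(p)$ be $X$ if $p$ meets $K$ and $\emptyset$ otherwise. Write $e_\xi$ for $e_{\{\xi\}}$. For closed $K\subseteq X^2$, let $h_K(p,q)$ be $X$ if $p\times q$ meets $K$ and $\emptyset$ otherwise. These are operators on $\PP_\kappa$. So are $\cap$ and the inverse image map $\phi^{-1}$ of any continuous $\phi\colon X\to X$.

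\begin{lemma}\label{lem:bool}
The extensions of $\cap$, $\phi^{-1}$, $e_K$ and $h_K$ are given on all subsets of $X$ by the same rules as on clopen sets.
\end{lemma}

\begin{proof}
The operation $\cap^*$ is order-preserving and idempotent, and its value lies below both arguments. So it is $\cap$.

Let $\tau$ be a homeomorphism of $X$. Then $(\tau^{-1})^*$ has an order-preserving inverse, so it preserves all intersections and unions. It agrees with $\tau^{-1}$ on clopen sets, hence on singletons, hence everywhere.

Since $e_\xi$ is a bounded lattice homomorphism, so is $e_\xi^*$. We have $\tau^{-1}\circ e_\xi=e_\xi$ for every translation $\tau$, so the only values of $e_\xi^*$ are $\emptyset$ and $X$. Thus $\mathcal U=\{w\subseteq X\mid e^*_\xi(w)=X\}$ is an ultrafilter. Now let $\tau(\eta)=2\xi-\eta$. This is an involution whose only fixed point is $\xi$, so $X\setminus\{\xi\}$ is a disjoint union $w\cup\tau^{-1}(w)$ for some $w$. Since $e_\xi\circ\tau^{-1}=e_\xi$, one of these two sets belongs to $\mathcal U$ only if the other does. So neither does, and $\{\xi\}\in\mathcal U$. This settles $e_\xi$.

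For continuous $\phi$, the identity $e_\xi\circ\phi^{-1}=e_{\phi(\xi)}$ now shows that $\xi\in(\phi^{-1})^*(w)$ if and only if $\phi(\xi)\in w$.

Let $K\subseteq X$ be closed. Since $e_\xi\le e_K$ for $\xi\in K$, we have $e_K^*(w)=X$ whenever $w$ meets $K$. There are at most $\kappa$ clopen sets disjoint from $K$. Using their characteristic functions as coordinates gives a continuous $\phi\colon X\to X$ with $\phi^{-1}(\{0\})=K$. Evaluating the valid inequality $e_K(\phi^{-1}(p))\preccurlyeq e_0(p)$ at $X\setminus\{0\}$ gives $e_K^*(X\setminus K)=\emptyset$. This settles $e_K$.

Finally, choose a homeomorphism $\rho=(\rho_1,\rho_2)\colon X\to X^2$. Then
\[
h_K(p,q)=e_{\rho^{-1}(K)}\big(\rho_1^{-1}(p)\cap\rho_2^{-1}(q)\big),
\]
which reduces $h_K$ to the previous cases.
\end{proof}

We need a supply of operators from $\PP_\kappa$ to $\A$. Let $W,V$ be sets of size at most $\kappa$. Suppose that elements $\gamma(u,R)\in A^n$ are given for $u\in W$ and finite $R\subseteq V$, and that they decrease as $R$ grows. Put
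\[
Y=(W\cup\{\infty\})\times\mathcal P(V),\qquad Y_\infty=\{\infty\}\times\mathcal P(V).
\]
Identifying $u$ with $\{u\}$ and $\infty$ with $\emptyset$ makes $Y$ a closed subspace of $2^W\times2^V$, and hence of $X$. For clopen $p\subseteq X$ define
\[
g_\gamma(p)=
\begin{cases}
1&\text{if $p$ meets $Y_\infty$},\\
\bigvee\{\gamma(u,R)\mid (u,R)\in p,\ R\text{ finite}\}&\text{otherwise.}
\end{cases}
\]
The join reduces to a finite one. Indeed, in the second case the compact set $p\cap Y$ has only finitely many first coordinates $u$. For each of them there is a finite $R_0\subseteq V$ such that $(u,R)\in p$ implies $(u,R\cap R_0)\in p$. Clearly $g_\gamma$ preserves binary joins, so it is an $n$-tuple of operators $\PP_\kappa\to\A$. Moreover, for each $u\in W$,
\begin{equation}\label{eq:germ}
\begin{gathered}
\{g_\gamma(p)\mid (u,V)\in p\}\ \text{ and }\ \{\gamma(u,R)\mid R\text{ finite}\}\\
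\text{generate the same filter.}
\end{gathered}
\end{equation}
For one inclusion, every neighbourhood of $(u,V)$ contains some $(u,R)$ with $R$ finite. For the other, given a finite $R$, the set $\{(u,R')\mid R'\supseteq R\}$ is the trace on $Y$ of a clopen set $p$, and $g_\gamma(p)=\gamma(u,R)$.

In the opposite direction, each ideal $I$ of $\A$ gives an operator $\chi_I\colon\A\to\PP_\kappa$, with value $\emptyset$ on $I$ and $X$ elsewhere.

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item If $t$ is a term of sort $\A$ in one variable of sort $\PP_\kappa$, and $\xi\in X$, then $t^*(\{\xi\})=\bigwedge\{t(p)\mid\xi\in p\in P_\kappa\}$.
\item If $f\in\Omega$ and $x$ is a closed tuple, then $f^*(x)=f^\sigma(x)$.
\item For $v\in A^\sigma$, we have $\chi_I^*(v)=\emptyset$ if and only if $v\le\bigvee I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the `if' part of (3). Take $W=I$, $V=\emptyset$ and $\gamma(a,\emptyset)=a$. Then $\chi_I(g_\gamma(p))\preccurlyeq e_{Y_\infty}(p)$ is valid. For $w=X\setminus Y_\infty$, Lemma~\ref{lem:bool} gives $\chi_I^*(g_\gamma^*(w))=\emptyset$. Each $a\in I$ equals $g_\gamma(p)$ for some clopen $p\subseteq w$, so $g_\gamma^*(w)\ge\bigvee I$. Thus $\chi_I^*(\bigvee I)=\emptyset$.

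(1) Call the right-hand side $x$. Since $t^*$ is order-preserving and extends $t$, we have $t^*(\{\xi\})\le x$. If the inequality is strict, density gives an ideal $I$ with $t^*(\{\xi\})\le\bigvee I$ and $x\nleq\bigvee I$. Then $t(p)\notin I$ whenever $\xi\in p$, so $e_\xi(p)\preccurlyeq\chi_I(t(p))$ is valid. Evaluating it at $\{\xi\}$ gives $X\subseteq\emptyset$, which is absurd.

(2) Take $W=\{u\}$, $V=F_x$ and $\gamma(u,R)=\bigwedge R$, and put $\xi=(u,V)$. By \eqref{eq:germ}, the elements $g_\gamma(p)$ with $\xi\in p$ form a base of $F_x$. Applying (1) to the components of $g_\gamma$ gives $g_\gamma^*(\{\xi\})=x$. Applying it to $f\circ g_\gamma$ then gives $f^*(x)=\bigwedge f[F_x]$.

To finish (3), let $v\nleq\bigvee I$. Choose a closed $x\le v$ with $x\nleq\bigvee I$, and take $g_\gamma$ and $\xi$ as in (2). Then $e_\xi(p)\preccurlyeq\chi_I(g_\gamma(p))$ is valid. Evaluating it at $\{\xi\}$ gives $\chi_I^*(x)=X$, and so $\chi_I^*(v)=X$.
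\end{proof}

The next lemma is the central step. Its proof encodes an arbitrary directed set of closed elements in one inequality in one variable.

\begin{lemma}\label{lem:directed}
If $f\in\Omega$ is $n$-ary and $U\subseteq\mathcal F(\A^n)$ is directed, then
$f^*(\bigvee U)=\bigvee f^\sigma[U]$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:closed}.2 gives `$\ge$'. By density it remains to show that $f^*(\bigvee U)\le\bigvee I$ for each ideal $I$ with $\bigvee f^\sigma[U]\le\bigvee I$.

By directedness and \eqref{eq:comp}, every finite $T\subseteq U$ has an upper bound $d_T\in A^n$ with $f(d_T)\in I$. Take $W=V=U$ and
\[
\gamma(u,R)=\bigwedge\{d_T\mid u\in T\subseteq R\},
\]
where the empty meet is $1$. Note that $\gamma(u,R)\ge u$. Let
\[
K=\{((u,R),(u',R'))\in Y^2\mid u\notin R'\},
\]
where the case $u=\infty$ is included. Its complement in $Y^2$ is open, so $K$ is closed in $X^2$. We claim that the inequality
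\begin{equation}\label{eq:test}
\chi_I\big(f(g_\gamma(p))\big)\preccurlyeq h_K(p,p)
\end{equation}
is valid. Suppose that $p$ is clopen and that $p\times p$ misses $K$. Then $p$ misses $Y_\infty$, so the set $T$ of first coordinates of points of $p\cap Y$ is a finite subset of $U$. Every $(u,R)\in p\cap Y$ satisfies $u\in T\subseteq R$, again because $p\times p$ misses $K$. Hence $g_\gamma(p)\le d_T$ and $f(g_\gamma(p))\in I$. This proves the claim.

Now evaluate \eqref{eq:test} at $w=\{(u,U)\mid u\in U\}$. As $w\times w$ misses $K$, the right-hand side is $\emptyset$ by Lemma~\ref{lem:bool}. So $f^*(g_\gamma^*(w))\le\bigvee I$ by Lemma~\ref{lem:closed}.3. For each $u\in U$, Lemma~\ref{lem:closed}.1 and \eqref{eq:germ} give
\[
g_\gamma^*(w)\ge g_\gamma^*(\{(u,U)\})=\bigwedge_R\gamma(u,R)\ge u .
\]
Therefore $f^*(\bigvee U)\le\bigvee I$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be a lattice, $\Omega$ a set of order-preserving operations on $\A$, and $\kappa\ge2^{|A|+\aleph_0}$. The following are equivalent.
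\begin{enumerate}
\item Every member of $\Omega$ is cover-stable.
\item For every lattice $\PP$, the $\sigma$-extensions satisfy all inequalities valid in $\langle\A,\PP;\Omega\rangle$.
\item The algebra $\langle\A,\PP_\kappa;\Omega\rangle$ has a lifting.
\end{enumerate}
Moreover, every lifting of $\langle\A,\PP_\kappa;\Omega\rangle$ satisfies $f^*=f^\sigma$ for all $f\in\Omega$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:known} and \ref{prop:suff} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Suppose that a lifting is given, and let $f\in\Omega$. Applying Lemma~\ref{lem:directed} to the set of all closed tuples below $v$ gives $f^*(v)=f^\sigma(v)$. If $x\triangleleft U$, the same lemma gives $f^\sigma(x)\le f^*(\bigvee U)=\bigvee f^\sigma[U]$. So $f$ is cover-stable.
\end{proof}

\begin{remark}
The last assertion has content even when $\Omega$ consists of operators. The $\sigma$-extension is the only way of extending the operators on $\A$ for which the two-sorted canonicity theorem is true.
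\end{remark}

In a variety, both sorts can be placed inside a single algebra.

\begin{corollary}\label{cor:var}
Let $\mathcal V$ be a variety of lattices with arbitrary additional operations, and $\Omega$ a set of its operation symbols. The following are equivalent.
\begin{enumerate}
\item Each symbol in $\Omega$ is order-preserving and cover-stable throughout $\mathcal V$.
\item For each $\CC\in\mathcal V$, the $\Omega$-operations have extensions to $\CC^\sigma$ such that every inequality valid in $\CC$ between terms in $\Omega$ and operators on $\CC$ remains valid, the operators receiving their $\sigma$-extensions.
\end{enumerate}
When these hold, the $\sigma$-extensions serve in (2).
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:suff}, only (2)$\Rightarrow$(1) needs proof. Let $\A\in\mathcal V$ be non-trivial and let $f\in\Omega$ be $n$-ary.

Suppose that $a\le b$ in $\A^n$ but $f(a)\nleq f(b)$. We adapt the familiar argument that L\"ob's axiom is not canonical. On $\CC=\A^{\mathbb N}$ define the following maps.
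\begin{itemize}
\item $g\colon\CC\to\CC^n$ has $g(c)_i=a$ if $c_i=0$, and $g(c)_i=b$ otherwise.
\item $s(c)=(0,c_0,c_1,\dots)$.
\item $e(c)=1$ if $c\ne0$, and $e(0)=0$.
\item $h(c,c')=1$ if $c_i\neq0$ and $c'_i\nleq f(b)$ for some $i$, and $h(c,c')=0$ otherwise.
\end{itemize}
The maps $s,e,h$ and the components of $g$ are operators. We have
\[
h(c,f(g(c)))\preccurlyeq0\quad\text{and}\quad e(c)\preccurlyeq h(c,f(g(s(c)))),
\]
the second by considering the least $i$ with $c_i\ne0$. Let $z\in C^\sigma$ be the meet of all sequences $(0,\dots,0,1,1,\dots)$. Then $s^\sigma(z)=z$ and $e^\sigma(z)=1$. However $f$ is extended, the two inequalities cannot both hold at $z$. So $f$ is order-preserving.

Next let $\CC\le\A^X$ be the algebra of locally constant functions. Each sort of $\langle\A,\PP_\kappa;\Omega\rangle$ is a retract of $\CC$ by join-preserving maps $i,r$ with $ri=\mathrm{id}$. For $\A$, use constant functions and evaluation at a point. For $\PP_\kappa$, use characteristic functions and supports. Let $f_{\CC}^*$ be the extension given by (2). Put $f^*=r^\sigma f^*_{\CC}i^\sigma$, and put $g^*=g^\sigma$ for the operators of the two-sorted algebra.

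Translate two-sorted terms into terms over $\CC$ as follows, using the maps $i,r$ of the appropriate sorts. Replace a variable by $ir(c)$, an operator $g$ by the operator $igr$, and $f\in\Omega$ by $(ir)f_{\CC}(ir)$. By Proposition~\ref{prop:suff}, $r^\sigma i^\sigma=\mathrm{id}$ and $(igr)^\sigma=i^\sigma g^\sigma r^\sigma$. By induction, the translation of $t$ evaluates to $itr$ in $\CC$ and to $i^\sigma t^*r^\sigma$ in $\CC^\sigma$. Hence (2) implies that we have defined a lifting, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{An explicit criterion in the presence of meet}

For a sequence $d=(d_i)_{i\ge0}$ in a lattice and $n\ge1$, put
\[
m_n(d)=m_n(d_0,\dots,d_n)=\bigwedge_{i=1}^n\big((d_0\wedge\dots\wedge d_{i-1})\vee(d_i\wedge\dots\wedge d_n)\big).
\]
Comparing factors shows that $m_n(d)\le m_k(d_{i_0},\dots,d_{i_k})$ whenever $i_0<\dots<i_k\le n$. In particular, $m_n(d)$ decreases with $n$.

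\begin{definition}
An order-preserving map $f\colon\A\to\B$ is \emph{eventually additive} if for all sequences $(a_i)$ and $(d_i)$ in $\A$ there is an $n\ge1$ such that
\begin{equation}
f\big(a_0\wedge\dots\wedge a_n\wedge m_n(d)\big)\le\bigvee_{i=0}^nf(a_i\wedge d_i).\tag{$E_n$}
\end{equation}
\end{definition}

For given sequences, $(E_n)$ implies $(E_{n+1})$. By \eqref{eq:comp}, some $(E_n)$ holds if and only if
\begin{equation}\label{eq:limit}
f^\sigma\Big(\bigwedge_ia_i\wedge\bigwedge_nm_n(d)\Big)\le\bigvee_if(a_i\wedge d_i).
\end{equation}

\begin{lemma}\label{lem:seq}
\begin{enumerate}
\item For every sequence $d$ in $\A$, we have $\bigwedge_nm_n(d)\triangleleft\{\bigwedge_{j\ge i}d_j\mid i\ge0\}$.
\item If $x\triangleleft U$ and $x\nleq u$ for all $u\in U$, then there is a sequence $d$ in $\A$ with $x\nleq d_i$ for all $i$ and $x\le m_n(d)$ for all $n$.
\end{enumerate}
\end{lemma}

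\begin{proof}
(1) An ideal meeting the filters of all the elements on the right contains $d_0\wedge\dots\wedge d_{i-1}$ for some $i\ge1$. It also contains $d_i\wedge\dots\wedge d_n$ for some $n\ge i$. Hence it contains $m_n(d)$.

(2) By Zorn's Lemma, extend $U$ to an ideal $M$ of $\mathcal F(\A)$ that is maximal subject to $x\notin M$. The ideal $M\cap A$ of $\A$ misses $F_x$, so it misses $F_{u_0}$ for some $u_0\in U$. By maximality, for each $b\in F_{u_0}$ there is a $v\in M$ with $x\le b\vee v$.

Given $u_i\in M$ above $u_0$, choose $d_i\in F_{u_i}$ with $x\nleq d_i$. Since $d_0\wedge\dots\wedge d_i\in F_{u_0}$, we can then choose $u_{i+1}\ge u_i$ in $M$ with
\[
x\le(d_0\wedge\dots\wedge d_i)\vee u_{i+1}.
\]
As $u_{i+1}\le d_j$ for all $j>i$, the resulting sequence has $x\le m_n(d)$ for all $n$.
\end{proof}

\begin{proposition}\label{prop:ea}
An order-preserving map $f\colon\A\to\B$ is eventually additive if and only if $(a,b)\mapsto f(a\wedge b)$ is cover-stable. In that case $f$ is cover-stable.
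\end{proposition}

\begin{proof}
Suppose that the binary map is cover-stable. Put $y=\bigwedge_ia_i$, $x=\bigwedge_nm_n(d)$ and $u_i=\bigwedge_{j\ge i}d_j$. By Lemma~\ref{lem:seq}.1,
\[
f^\sigma(y\wedge x)\le\bigvee_if^\sigma(y\wedge u_i)\le\bigvee_if(a_i\wedge d_i),
\]
which is \eqref{eq:limit}.

Conversely, suppose that $(x,y)\triangleleft U$ and $I$ form an obstruction for the binary map. Extend $F_{x\wedge y}$ to a filter $F_z$ that is maximal subject to missing $f^{-1}[I]$. Then $z$ is covered by both projections of $U$. There is no $(u,v)\in U$ with $z\le u\wedge v$, because $f[F_{u\wedge v}]$ meets $I$. As $U$ is directed, one of its projections has no member above $z$.

Lemma~\ref{lem:seq}.2 now gives a sequence $d$ with $d_i\notin F_z$ and $m_n(d)\in F_z$ for all $i,n$. By maximality there are $a_i\in F_z$ with $f(a_i\wedge d_i)\in I$. For each $n$, the right-hand side of $(E_n)$ lies in $I$, while the left-hand side lies in $f[F_z]$. So $f$ is not eventually additive.

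The last assertion follows by composing with the diagonal map.
\end{proof}

\begin{theorem}\label{thm:meet}
Let $\A$ be a lattice and $\Omega$ a set of order-preserving operations on $\A$ that contains $\wedge$. The following are equivalent.
\begin{enumerate}
\item Every inequality valid in $\A$ between terms in $\Omega$ and operators on $\A$ is valid in $\A^\sigma$ for the $\sigma$-extensions.
\item $\A$ has the ascending chain condition, or every member of $\Omega$ is cover-stable.
\item $\A$ has the ascending chain condition, or every member of $\Omega$ is eventually additive.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\wedge\in\Omega$, Proposition~\ref{prop:ea} shows that (2) and (3) are equivalent.

(2)$\Rightarrow$(1). Under the ascending chain condition, all open elements belong to $\A$. So all elements of $\A^\sigma$ are closed, and Proposition~\ref{prop:known}.1 applies. In the other case use Proposition~\ref{prop:suff}.

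(1)$\Rightarrow$(3). Suppose that $\A$ contains a chain $c_0<c_1<\cdots$. Let $f\in\Omega$ be $k$-ary, and let $(a_i)$ and $(d_i)$ be sequences in $\A^k$. If $d_0\wedge\dots\wedge d_{n-1}\le d_n$ for some $n\geq 1$, then $m_n(d)\le d_n$ and $(E_n)$ holds. Otherwise $\A^k$ has an infinite descending chain, so $\A$ contains a chain $1=b_0>b_1>\cdots$. Define maps from $A$ to $\mathbb N\cup\{\infty\}$ by
\[
\alpha(y)=\inf\{i\mid y\le c_i\},\qquad\beta(z)=\sup\{j\mid z\le b_j\}.
\]
Then $\alpha$ sends binary joins to maxima, and $\beta$ sends them to minima. So any function of $(\alpha(y),\beta(z))$ that increases with the first argument and decreases with the second is an operator in $y,z$. When $\beta(z)$ is finite, put
\[
r(z)=\bigwedge\{a_l\mid l\le\beta(z)\},\qquad g(y,z)=\bigwedge\{d_l\mid\alpha(y)\le l\le\beta(z)\}.
\]
When $\beta(z)=\infty$, let both be $0$. The components of $r$ and $g$ are operators, and so is
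\begin{equation}\label{eq:h}
h(y,z)=f\big(r(z)\wedge g(y,z)\big).
\end{equation}

By (1), the identity \eqref{eq:h} holds in $\A^\sigma$. Evaluate it at $y=\bigvee_ic_i$ and $z=\bigwedge_jb_j$. We have $r^\sigma(z)=\bigwedge_la_l$ and $g^\sigma(c_i,z)=\bigwedge_{l\ge i}d_l$. Hence $g^\sigma(y,z)\ge\bigwedge_nm_n(d)$ by Lemma~\ref{lem:seq}.1. On the other hand, Scott continuity of $h^\sigma$ gives
\[
h^\sigma(y,z)=\bigvee_ih^\sigma(c_i,z)\le\bigvee_ih(c_i,b_i)\le\bigvee_if(a_i\wedge d_i).
\]
Together these yield \eqref{eq:limit}.
\end{proof}

\begin{remark}\label{rem:acc}
The chain condition cannot be omitted. The following is, in different notation, the example from \cite{GVview}. Order the non-empty finite intervals of $\mathbb N$ by reverse inclusion and add bounds. This lattice has the ascending chain condition. For $a_i=\{0\}$ and $d_i=\{i+1\}$ we have $m_n(d)=1$, and every $(E_n)$ fails for the identity map. So meet is not cover-stable. This also shows that Theorem~\ref{thm:main} needs its second sort.
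\end{remark}

\begin{corollary}
If $\A$ has no infinite antichain, then every order-preserving operation on $\A$ is cover-stable. Hence every inequality between such operations passes from $\A$ to $\A^\sigma$.
\end{corollary}

\begin{proof}
Let $d$ be a sequence in $\A^k$. By Ramsey's theorem there are $i<j<l$ such that, in each coordinate, $d_i,d_j,d_l$ is weakly increasing or weakly decreasing. In each coordinate, one of the two factors of $m_2(d_i,d_j,d_l)$ then equals $d_j$. So $m_l(d)\le d_j$, and $(E_l)$ holds for every order-preserving $f$ and every sequence $(a_i)$. Apply Propositions~\ref{prop:ea} and \ref{prop:suff}.
\end{proof}

The identity $(H_n)$ below is, up to the value of $n$, the additivity condition of Henkin \cite{Hen}, who proved its sufficiency for Boolean algebras. Its variables stand for tuples.

\begin{corollary}\label{cor:henkin}
Let $\mathcal V$ be a variety of distributive lattices with additional operations. The conditions of Corollary~\ref{cor:var} hold if and only if each $f\in\Omega$ is order-preserving and, for some $n\ge1$, $\mathcal V$ satisfies
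\begin{equation}
f(y_0\vee\dots\vee y_n)\approx\bigvee_{i=0}^nf\Big(\bigvee_{j\ne i}y_j\Big).\tag{$H_n$}
\end{equation}
\end{corollary}

\begin{proof}
Let $f$ be order-preserving. Meet is an operator, so by Proposition~\ref{prop:ea} cover-stability coincides with eventual additivity. If no $(E_n)$ holds identically in $\mathcal V$, then a non-principal ultraproduct of counterexamples contains sequences for which every $(E_n)$ fails. So $f$ is cover-stable throughout $\mathcal V$ if and only if $\mathcal V$ satisfies some $(E_n)$.

In distributive lattices $m_n(d)=\bigvee_{j}\bigwedge_{i\ne j}d_i$, with $i,j\le n$, as one checks in the two-element lattice. Substituting $y_j=a_0\wedge\dots\wedge a_n\wedge\bigwedge_{i\ne j}d_i$ in $(H_n)$ therefore gives $(E_n)$. Substituting $a_i=1$ and $d_i=\bigvee_{j\ne i}y_j$ in $(E_n)$ gives $(H_n)$.
\end{proof}

\subsection{No such criterion without meet}

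Eventual additivity can be tested on countable subalgebras, and Corollary~\ref{cor:henkin} describes the admissible varieties by a sequence of identities. We now show that cover-stability in general has neither feature.

Let $G$ be a simple graph. Suppose that some sets of vertices are called \emph{small}, in such a way that independent sets and subsets of small sets are small. The small sets, with a new top $1$ adjoined, form a lattice. The join of two small sets is their union if that is small, and $1$ otherwise. Let $f(a)=0$ if $a$ is an independent set, and $f(a)=1$ otherwise. We call the result a \emph{graph lattice}. In an ultraproduct of graph lattices, we also call $a$ \emph{independent} if $f(a)=0$.

\begin{lemma}\label{lem:graph}
Let $\mathcal K$ be a class of graph lattices. Suppose that $f$ is not cover-stable in some member $\B$ of the variety generated by $\mathcal K$. Then there is a subalgebra $\B'$ of an ultraproduct of members of $\mathcal K$ with a cover $1\triangleleft U$ such that every $F_u$ contains an independent element. If $\B$ is countable, $\B'$ can be taken countable.
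\end{lemma}

\begin{proof}
Taking images, or inverse images, of filters under a surjective homomorphism preserves covers: an ideal to be tested is simply transported in the opposite direction. In particular, obstructions pull back along surjections. So we may assume that $\B\le\prod_j\A_j$ with $\A_j\in\mathcal K$, keeping $\B$ countable if it was.

Let $x\triangleleft U$ and $I$ form an obstruction. The sets $\{j\mid f(a)_j\nleq b_j\}$, for $a\in F_x$ and $b\in I$, are non-empty and downward directed. Choose an ultrafilter containing them, and let $\B'$ be the image of $\B$ in the ultraproduct. The image of the obstruction is an obstruction in $\B'$, and we keep the same notation for it. Now $f$ takes only the values $0$ and $1$, and $I$ is proper. So each $F_u$ contains an independent element, while $F_x$ contains none.

Suppose that a proper ideal $J$ meets every $F_u$. For $a,b\in J$, write $a\perp b$ if in almost all coordinates there is no edge between $a$ and $b$. Joins in $J$ are unions almost everywhere, so $\perp$ is preserved by joins in each argument. For $v\in U$, the set
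\[
\{a\in J\mid a\perp b\text{ for some }b\in J\cap F_v\}
\]
is therefore an ideal. It meets every $F_u$, since by directedness $J\cap F_u\cap F_v$ contains an independent element. Hence it meets $F_x$. It follows that
\[
\{b\in J\mid a\perp b\text{ for some }a\in J\cap F_x\}
\]
is an ideal that meets every $F_v$, and so it meets $F_x$ too. We obtain $a\perp b$ with $a,b\in F_x$. Then $a\wedge b\in F_x$ is independent, a contradiction. Thus $1\triangleleft U$.
\end{proof}

\begin{theorem}\label{thm:no}
Consider lattices with one unary order-preserving operation $f$.
\begin{enumerate}
\item There is a variety in which $f$ is cover-stable in every countable member, but not in some member of cardinality $\aleph_1$.
\item Given countably many varieties throughout which $f$ is cover-stable, there is another such variety that is contained in none of them.
\end{enumerate}
\end{theorem}

\begin{proof}
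(1) Take the vertex set $2^{\mathbb N}\times\mathbb N$, and call $2^{\mathbb N}\times\{n\}$ \emph{level $n$}. The edges join distinct vertices $(v,n)$ and $(v',n)$ for which $v$ and $v'$ have the same first $n$ digits. An independent set has at most $2^n$ points on level $n$. Call a set small if it has at most $(n+1)2^n$ points on each level $n$. We use the variety generated by the resulting graph lattice $\A$.

Choose $S\subseteq2^{\mathbb N}$ of size $\aleph_1$, and consider the subalgebra generated by the sets $\{v\}\times[n,\infty)$ with $v\in S$. For finite $T\subseteq S$, the sets $T\times[n,\infty)$ are independent for large $n$. Let $u_T$ be their meet in the canonical extension of this subalgebra. The $u_T$ form a directed set $U$. An ideal meeting all their filters contains a set $\{v\}\times[n_v,\infty)$ for each $v\in S$. Infinitely many $n_v$ coincide, so the ideal contains $1$. Thus $1\triangleleft U$ and $\{0\}$ form an obstruction.

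For the countable members we use Lemma~\ref{lem:graph}. Let $\B'$ be a countable subalgebra of an ultrapower of $\A$. Let $U\subseteq\mathcal F(\B')$ be directed, with an independent element in each $F_u$. We must find a proper ideal meeting every $F_u$.

View each element $a\ne1$ as a subset of the ultrapower of the graph, and write $a(n)$ for its part on level $n\in\mathbb N$. The following statements hold in $\A$, and hence in $\B'$ by \L o\'s's theorem:
\begin{itemize}
\item if $a$ is independent, then $|a(n)|\le2^n$;
\item the join of $k$ independent elements is not $1$, provided that their union has at most $(n+1)2^n$ points on each level $n<k$.
\end{itemize}
As $a$ ranges over the independent members of $F_u$, the finite set $a(n)$ attains a least value $u(n)$. This value increases with $u$, so $q_n=\bigcup_{u\in U}u(n)$ has at most $2^n$ points.

List the independent elements of $\B'$ as $a_0,a_1,\dots$. For each $u\in U$, choose $j$ with $a_j\in F_u$. Then choose $c_u\le a_j$ in $F_u$ with $c_u(n)=u(n)$ for all $n\le j$. For every $u$ and $n$,
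\[
c_u(n)\subseteq q_n\cup a_0(n)\cup\dots\cup a_{n-1}(n).
\]
The right-hand side does not depend on $u$ and has at most $(n+1)2^n$ points. So the $c_u$ generate a proper ideal, as required.

(2) List the varieties as $\mathcal V_2,\mathcal V_3,\dots$. Consider the graph whose vertices are the non-empty subsets of $\{0,\dots,N\}$, two being adjacent when they are disjoint. For $k\ge2$, let $\A_{k,N}$ be its graph lattice in which the small sets are those containing no $k$-clique.

Fix $k$ and take a non-principal ultraproduct of the $\A_{k,N}$ over $N$. Let $d_i$ be the independent element consisting of the vertices that contain $i$, and put $u_i=\bigwedge_{j\ge i}d_j$. An ideal meeting every $F_{u_i}$ contains $\bigwedge_{j\in T}d_j$ for $k$ pairwise disjoint non-empty finite intervals $T$. These intervals form a $k$-clique, so the ideal contains $1$. Thus $f$ is not cover-stable in the ultraproduct. Consequently $\A_{k,N(k)}\notin\mathcal V_k$ for some $N(k)$.

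Let $\mathcal V$ be the variety generated by the algebras $\A_{k,N(k)}$, $k\ge2$. It is contained in no $\mathcal V_k$. An ultraproduct of these generators either is finite, or has $k$ tending to infinity along the ultrafilter. In the first case every directed set $U$ has a largest element. In the second case the independent elements generate a proper ideal, since a union of $m$ independent sets contains no $(m+1)$-clique. In neither case can a subalgebra have a cover as in Lemma~\ref{lem:graph}. So $f$ is cover-stable throughout $\mathcal V$.
\end{proof}

\section{Discussion}\label{sec:disc}

In \cite{GV}, cover-stability is the hypothesis under which the theory of dcpo algebras can be applied. Theorem~\ref{thm:main} shows that it can be recovered from the conclusion. Any canonicity result for operations that are not cover-stable must therefore restrict the inequalities, as Sahlqvist-type theorems do, or the operators that may accompany them.

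Theorem~\ref{thm:no}.1 may be compared with the recent negative answer \cite{CC} to Fine's question whether countable canonicity of a modal logic implies canonicity. That result concerns the axioms of a particular logic over Boolean algebras. Ours concerns Scott continuity of a single extended operation, and by Proposition~\ref{prop:ea} the phenomenon cannot occur over distributive lattices. The use of graphs to control canonicity has a well-known precedent in \cite{GHV}.

Two matters remain open here. First, for a single algebra with no second sort, we have characterised canonicity only when meet is among the operations. Without meet, we do not know what should replace the ascending chain condition in Theorem~\ref{thm:meet}. Second, the construction of $\A^\sigma$ does not need the Axiom of Choice, whereas our proofs of Lemmas~\ref{lem:bool} and \ref{lem:seq} use it. We have not determined how much of it the results require.

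\begin{thebibliography}{99}

\bibitem{CP} W.~Conradie and A.~Palmigiano, Constructive canonicity of inductive inequalities, arXiv:1603.08341.

\bibitem{CC} \emph{Countable canonicity does not imply total canonicity}, preprint, arXiv:2612.20181, 2026.

\bibitem{GH} M.~Gehrke and J.~Harding, Bounded lattice expansions, \emph{J. Algebra} 238 (2001), 345--371.

\bibitem{GJ94} M.~Gehrke and B.~J\'onsson, Bounded distributive lattices with operators, \emph{Math. Japon.} 40 (1994), 207--215.

\bibitem{GJ04} M.~Gehrke and B.~J\'onsson, Bounded distributive lattice expansions, \emph{Math. Scand.} 94 (2004), 13--45.

\bibitem{GV} M.~Gehrke and J.~Vosmaer, Canonical extension and canonicity via DCPO presentations, arXiv:0909.0171.

\bibitem{GVview} M.~Gehrke and J.~Vosmaer, A view of canonical extension, arXiv:1009.2803.

\bibitem{GHV} R.~Goldblatt, I.~Hodkinson and Y.~Venema, Erd\H{o}s graphs resolve Fine's canonicity problem, \emph{Bull. Symbolic Logic} 10 (2004), 186--208.

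\bibitem{Har} J.~Harding, Canonical completions of lattices and ortholattices, \emph{Tatra Mt. Math. Publ.} 15 (1998), 85--96.

\bibitem{Hen} L.~Henkin, Extending Boolean operations, \emph{Pacific J. Math.} 32 (1970), 723--752.

\bibitem{JT} B.~J\'onsson and A.~Tarski, Boolean algebras with operators, I, \emph{Amer. J. Math.} 73 (1951), 891--939.

\bibitem{JMV} A.~Jung, M.~A.~Moshier and S.~Vickers, Presenting dcpos and dcpo algebras, \emph{Electron. Notes Theor. Comput. Sci.} 218 (2008), 209--229.

\bibitem{Rib} H.~Ribeiro, A remark on Boolean algebras with operators, \emph{Amer. J. Math.} 74 (1952), 163--167.

\end{thebibliography}

\end{document}
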